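\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\e}{\varepsilon}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\hX}{\widehat{X}}

\begin{document}

\title{Metric rigidity of singular K\"ahler--Einstein Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
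We prove that an arbitrarily small open piece of the Riemannian metric on a K\"ahler--Einstein $\Q$-Fano variety determines its universal quasi-\'etale cover, up to conjugating factors. From this we classify all isometries between such varieties. It follows that the map from K-moduli to the Gromov--Hausdorff compactification of K\"ahler--Einstein Fano $n$-folds has fibers with at most $2^{\lfloor n/2\rfloor}$ points. This map is the quotient by complex conjugation for $n\le 3$, and it is not open for any $n\ge 4$. The main ingredient is an analytic continuation theorem for local isometries into singular K\"ahler--Einstein varieties, for any sign of the Einstein constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two compactifications}
The set of K\"ahler--Einstein Fano manifolds of dimension $n$ can be compactified in two ways. One can take its closure $M^{\rm GH}_n$ among compact metric spaces, in the Gromov--Hausdorff topology. One can also take its closure $M_n$ in the K-moduli space, in the analytic topology. The work of \cite{DS14,SSY16,LWX19,Oda15} relates the two by a continuous surjection
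\[
D\colon M_n\longrightarrow M_n^{\rm GH},
\]
which keeps the metric and forgets the complex structure.

Before these results were available, Spotti conjectured that such a map exists and is a ramified covering \cite[Conjecture 1.3.1]{Spo12}. The last assertion leads to a basic question: \emph{to what extent does a singular K\"ahler--Einstein metric determine the variety on which it lives?} In the moduli literature the question is usually avoided by building the complex structure into the definition of Gromov--Hausdorff convergence.

The answer is known in two cases. Isometric K\"ahler--Einstein Fano manifolds differ by conjugating some factors of a product decomposition \cite[Theorem 1.1.1]{Spo12}. Isometric K\"ahler--Einstein log del Pezzo surfaces are isomorphic or conjugate, so that $M_2^{\rm GH}$ is the quotient of $M_2$ by conjugation \cite{Spo12,OSS16}. In both cases one works on a compact Riemannian manifold or orbifold. In higher dimension the singularities need not be quotient singularities, and the metric on the smooth locus is incomplete.

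In this paper we answer the question for all K\"ahler--Einstein $\Q$-Fano varieties, whether or not they are smoothable.

\subsection{Rigidity result}
Let $X$ be a $\Q$-Fano variety with a K\"ahler--Einstein metric, and write $\hX$ for the metric completion of $X_\reg$. By \cite{Bra21,DGP24}, the universal quasi-\'etale cover of $X$ is a product
\[
\tX=X_1\times\cdots\times X_k
\]
of K\"ahler--Einstein $\Q$-Fano varieties with stable tangent sheaves, and $X=\tX/G$ for the finite group $G=\pi_1(X_\reg)$.

For $\e\in\{\pm1\}^k$, let $\tX^\e$ be obtained by replacing $X_i$ with its complex conjugate whenever $\e_i=-1$. The group $G$ permutes the factors. If $\e$ is $G$-invariant, we call
\[
X^\e:=\tX^\e/G
\]
a \emph{partial conjugate} of $X$. It is a K\"ahler--Einstein $\Q$-Fano variety, and $X_\reg$ and $X^\e_\reg$ are the same Riemannian manifold (Section \ref{s-conj}). Our main theorem says that finite covers and partial conjugation are the only ambiguities.

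\begin{thm}\label{t-main}
Let $X$ and $Y$ be K\"ahler--Einstein $\Q$-Fano varieties.
\begin{enumerate}[(1)]
\item Local isometries: If a nonempty open subset of $X_\reg$ is isometric to an open subset of $Y_\reg$, then the universal quasi-\'etale cover of $Y$ is isomorphic to $\tX^\e$ for some $\e\in\{\pm1\}^k$.
\item Global isometries: Every isometry $\hX\to\widehat{Y}$ is induced by an isomorphism of varieties $X^\e\to Y$, where $X^\e$ is a partial conjugate of $X$. In particular, it maps $X_\reg$ onto $Y_\reg$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c-finite}
Let $X$ be an $n$-dimensional K\"ahler--Einstein $\Q$-Fano variety.
\begin{enumerate}[(1)]
\item Up to isomorphism, at most $2^{\lfloor n/2\rfloor}$ K\"ahler--Einstein $\Q$-Fano varieties are isometric to $X$. This bound is sharp.
\item If $n\le3$, each of them is isomorphic to $X$ or to its conjugate $\overline{X}$.
\item For each $V>0$, only finitely many K\"ahler--Einstein $\Q$-Fano varieties $Y$ with $(-K_Y)^n\ge V$ satisfy the hypothesis of Theorem \ref{t-main}(1).
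\end{enumerate}
\end{cor}

\subsection{The Gromov--Hausdorff compactification}
Theorem \ref{t-main} determines the fibers of $D$.

\begin{thm}\label{t-moduli}
The fiber of $D\colon M_n\to M_n^{\rm GH}$ through $[X]$ consists of the partial conjugates of $X$ that lie in $M_n$. It has at most $2^{\lfloor n/2\rfloor}$ points. Moreover:
\begin{enumerate}[(1)]
\item If $n\le3$, then $D$ identifies $M_n^{\rm GH}$ with the quotient of $M_n$ by conjugation.
\item If $n\ge4$, then $D$ is not open. There are two isometric limits of one family of K\"ahler--Einstein Fano $n$-folds which are not products, not isomorphic and not conjugate.
\end{enumerate}
\end{thm}

Thus the covering assertion in Spotti's conjecture holds in every dimension if a ramified covering means a finite continuous surjection. If the map is also required to be open, the assertion holds exactly for $n\le 3$.

Partial conjugation can also change the singularities.

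\begin{prop}\label{p-nonsmoothable}
There are isometric K\"ahler--Einstein $\Q$-Fano fourfolds $X^+$ and $X^-$ such that $X^+$ is Gorenstein and lies in $M_4$, while $X^-$ is not canonical and has no $\Q$-Gorenstein smoothing.
\end{prop}

\subsection{Summary of the paper}
On complete, simply connected, real analytic Riemannian manifolds, local isometries extend to global ones. This is a classical theorem of Myers \cite{Mye35}; see \cite[Chapter VI, \S6]{KN63}. We prove a version in which the target is singular. It applies to the \emph{admissible} metrics of Definition \ref{d-adm}. These include the K\"ahler--Einstein metrics on klt Fano, polarized Calabi--Yau and canonically polarized varieties.

\begin{thm}\label{t-cont}
Let $Y$ be a normal projective variety of dimension $n$ with an admissible metric $\omega$. Let $(M,\omega_M)$ be a simply connected real analytic K\"ahler manifold of dimension $n$, not necessarily complete. Let $U\subset M$ be a nonempty connected open set, and let $f\colon U\to Y_\reg$ be holomorphic with $f^*\omega=\omega_M$.

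Then $f$ extends to a holomorphic map $F\colon M\to Y$ with discrete fibers. The set $F^{-1}(Y_\sing)$ has codimension at least two, and $F$ is a local isometry on its complement.
\end{thm}

\begin{rem}
The map $F$ can meet $Y_\sing$, as quotient maps show. The theorem fails for metrics with cone singularities along a divisor. Indeed, a conical metric of curvature one on $\PP^1$ is locally isometric to the round sphere, but these local isometries usually do not extend.
\end{rem}

Section \ref{s-prelim} collects the results we use, and Section \ref{s-conj} constructs partial conjugates. In Section \ref{s-cont} we prove Theorem \ref{t-cont} in two steps.

\medskip
\noindent{\bf Step 1:} We construct a Lipschitz function $\rho$ vanishing on $Y_\sing$ such that $\log\rho$ has finite Dirichlet energy for $\omega$. This uses that $Y_\sing$ has codimension at least two.

\medskip
\noindent{\bf Step 2:} We continue $f$ along geodesics. It is not enough to know that almost every geodesic misses $Y_\sing$, since this allows branching in real codimension two. So we consider the discs swept out by the geodesics tangent to a real $2$-plane. If such a disc reached $Y_\sing$, then $\log\rho$ would have infinite energy on it. By Liouville's theorem, this happens for almost no disc. Hence the continuation is Lipschitz, and it extends holomorphically.

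\medskip
Averaging along geodesics to avoid a small set is familiar from the segment inequality of Cheeger and Colding \cite{CC96,CC00}. We do not use the theory of RCD structures on singular K\"ahler--Einstein varieties developed in \cite{Sze24,GSS26}.

In Section \ref{s-isom} we deduce Theorem \ref{t-main}. Section \ref{s-ex} contains the examples and the proof of Theorem \ref{t-moduli}.

\section{Preliminaries on singular K\"ahler--Einstein metrics}\label{s-prelim}

\subsection{Conventions}
We work over $\C$, and manifolds are connected. A \emph{$\Q$-Fano variety} is a projective klt variety $X$ with $-K_X$ ample. A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one. By purity, it is then \'etale over the smooth locus of the target. The conjugate $\overline{X}$ is the space $X$ with the opposite complex structure. We normalize $dd^c=i\partial\bar\partial$ and write $\omega_{\rm FS}=dd^c\log|z|^2$ on projective space.

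\subsection{Admissible metrics}
Let $Y$ be a normal projective variety and $L$ an ample $\Q$-line bundle. Embed $Y\subset\PP^N$ by a multiple $\ell L$, and set $\theta:=\ell^{-1}\omega_{\rm FS}|_Y$.

\begin{defn}\label{d-adm}
An \emph{admissible metric} on $(Y,L)$ is a current $\omega=\theta+dd^c\varphi$, with $\varphi$ a bounded $\theta$-plurisubharmonic function, such that
\begin{enumerate}[(1)]
\item $\omega$ is a real analytic K\"ahler metric on $Y_\reg$, and
\item $\omega\ge c\,\theta$ on $Y_\reg$ for some $c>0$.
\end{enumerate}
\end{defn}

In particular, $\omega$ is the curvature of a Hermitian metric on $L$ that is uniformly equivalent to a smooth one.

A \emph{K\"ahler--Einstein metric} on a $\Q$-Fano variety $X$ is a K\"ahler metric $\omega$ on $X_\reg$ with $\Ric\omega=\omega$, such that the Hermitian metric on $-K_X$ defined by $\omega^n$ is uniformly equivalent to a smooth one. It is unique up to automorphisms \cite{BM87,BBEGZ19}. If $Y$ is klt with $K_Y=L$ or $K_Y\equiv0$, then $(Y,L)$ carries a K\"ahler--Einstein metric with bounded potential by \cite{EGZ09}.

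\begin{thm}[{\cite{CCHSTT25}}]\label{t-current}
In each of these three cases, the K\"ahler--Einstein metric dominates a positive multiple of $\theta$.
\end{thm}

On the smooth locus, a local potential of a K\"ahler--Einstein metric solves an elliptic equation with analytic coefficients, so it is real analytic. Hence all these metrics are admissible.

\subsection{The universal quasi-\'etale cover}
Let $X$ be a K\"ahler--Einstein $\Q$-Fano variety. The group $G=\pi_1(X_\reg)$ is finite \cite[Theorem 2]{Bra21}. The universal cover of $X_\reg$ therefore extends to a Galois quasi-\'etale cover $q\colon\tX\to X$ with group $G$. The variety $\tX$ is $\Q$-Fano, its smooth locus is simply connected, and the pulled back metric is K\"ahler--Einstein.

By \cite[Theorem A]{DGP24}, every K\"ahler--Einstein $\Q$-Fano variety has a quasi-\'etale cover which splits, holomorphically and isometrically, into K\"ahler--Einstein $\Q$-Fano varieties with stable tangent sheaves. Since $\tX$ has no nontrivial quasi-\'etale cover, it is itself such a product:
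\begin{equation}\label{e-product}
\tX=X_1\times\cdots\times X_k.
\end{equation}

\subsection{Metric completions and moduli}\label{ss-moduli}
We give $X_\reg$ its Riemannian distance and denote the completion by $\hX$. The subset $X_\reg\subset\hX$ is dense and locally compact, hence open. We say that $X$ and $Y$ are \emph{isometric} if $\hX$ and $\widehat Y$ are. The following facts are used only for Theorem \ref{t-moduli} and Proposition \ref{p-nonsmoothable}.

\begin{enumerate}[(a)]
\item The $\Q$-Gorenstein smoothable K\"ahler--Einstein $\Q$-Fano $n$-folds are the points of a proper moduli space \cite{LWX19,Oda15}. Thus $M_n$ is compact and Hausdorff.
\item Any sequence of K\"ahler--Einstein Fano $n$-folds has a subsequence which converges in a Hilbert scheme to a K\"ahler--Einstein $\Q$-Fano variety $X$, and in the Gromov--Hausdorff topology to $\hX$ \cite{DS14}. Here the metric limit is the completion of its regular part by \cite[Theorem 3.7]{CC00}.
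\item If $X_t$ is a $\Q$-Gorenstein smoothing of a K\"ahler--Einstein $\Q$-Fano variety $X_0$ with finite automorphism group, then $X_t$ is K\"ahler--Einstein for small $t$ \cite[Theorem 1.1]{SSY16}. Hence $[X_t]\to[X_0]$ in $M_n$.
\end{enumerate}
By (a), (b) and a diagonal argument, $D[X]:=\hX$ defines a continuous surjection $M_n\to M_n^{\rm GH}$.

\section{Partial conjugates}\label{s-conj}

Keep the notation of \eqref{e-product}. Let $J$ be the complex structure of $\tX_\reg$, and let $P_i$ be the projection of the tangent bundle onto the summand $T_i$ coming from $X_i$. For $\e\in\{\pm1\}^k$, the complex structure of $\tX^\e$ is
\[
J^\e:=\sum_i\e_iJP_i.
\]
The next lemma is a local counterpart of \cite[Theorem 1.1.1]{Spo12}.

\begin{lem}\label{l-parallel}
Any parallel orthogonal complex structure $I$ on a nonempty connected open subset of $\tX_\reg$ equals $J^\e$ for some $\e$.
\end{lem}

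\begin{proof}
On a simply connected real analytic Riemannian manifold, a locally defined parallel tensor extends to a global one \cite[Chapter II, \S10]{KN63}. So we may assume that $I$ is defined on $\tX_\reg$.

Being parallel, $I$ commutes with the curvature operators $R(u,v)$. Let $(e_a)$ be a unitary frame of $T_i$. Since $X_i$ is K\"ahler--Einstein with nonzero Einstein constant, $\sum_aR(e_a,Je_a)$ is a nonzero multiple of $JP_i$. Thus $I$ commutes with each $JP_i$, and hence with $P_i$ and $J$.

It follows that $A:=-IJ$ is a parallel complex linear involution preserving each $T_i$. On a slice $(X_i)_\reg\times\{\mathrm{pt}\}$, it gives a holomorphic involution of the tangent bundle of $(X_i)_\reg$. This extends to the reflexive sheaf $T_{X_i}$, which is stable and so indecomposable. Therefore $A=\pm1$ on $T_i$, and $I=AJ$ has the required form.
\end{proof}

\begin{lem}\label{l-permute}
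Every $g\in G$ is a product of isometric isomorphisms $X_i\to X_{\sigma(i)}$, for some permutation $\sigma$.
\end{lem}

\begin{proof}
By Lemma \ref{l-parallel}, $g$ permutes the tensors $J^\e$, and it fixes $J$. So it acts on the span of the products $J^\e J$. This span is the algebra $\bigoplus_i\R P_i$. Hence $g$ permutes its minimal idempotents, and $dg(T_i)=T_{\sigma(i)}$ for a permutation $\sigma$. The component of $g$ with values in $X_{\sigma(i)}$ then depends only on the $i$-th variable.
\end{proof}

Thus $G$ acts on $\{\pm1\}^k$, and $\e$ is $G$-invariant if and only if $G$ preserves $J^\e$. In this case $G$ acts on $\tX^\e$ by automorphisms.

\begin{prop}\label{p-conj}
If $\e$ is $G$-invariant, then $X^\e=\tX^\e/G$ is a K\"ahler--Einstein $\Q$-Fano variety, and $X^\e_\reg=X_\reg$ as Riemannian manifolds.
\end{prop}

\begin{proof}
The fixed locus in $\tX_\reg$ of a nontrivial element of $G$ has real codimension at least four. This condition does not involve the complex structure, so $\tX^\e\to X^\e$ is quasi-\'etale. Hence $X^\e$ is $\Q$-Fano, and the $G$-invariant K\"ahler--Einstein metric descends to it. By purity, both $X_\reg$ and $X^\e_\reg$ are the quotient of the subset of $\tX_\reg$ on which $G$ acts freely.
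\end{proof}

\section{Continuing local isometries}\label{s-cont}

Throughout this section, $\omega$ is an admissible metric on $(Y,L)$ and $n=\dim Y$. We write $d_{\rm FS}$ for the Fubini--Study distance of $\PP^N$, restricted to $Y$.

\subsection{A function of finite energy}

\begin{lem}\label{l-energy}
There is a function $\rho\colon Y\to[0,1]$ with the following properties.
\begin{enumerate}[(1)]
\item $\rho$ is Lipschitz for $d_{\rm FS}$.
\item $Y^\circ:=\{\rho>0\}$ is a dense Zariski open subset of $Y_\reg$, and $\rho$ is smooth on it.
\item $\int_{Y^\circ}|\nabla\log\rho|^2_\omega\,\omega^n<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If $Y$ is smooth, take $\rho=1$. Otherwise $n\ge2$. For $m\gg0$, choose a form $s_0$ of degree $m$ on $\PP^N$ which vanishes on $Y_\sing$ but not on $Y$. Since $Y_\sing$ has codimension at least two, there is a second such form $s_1$ which vanishes on no component of $Y\cap\{s_0=0\}$. Adding general forms $s_2,\dots,s_n$ of degree $m$, we obtain a finite morphism
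\[
\pi=[s_0:\cdots:s_n]\colon Y\to\PP^n .
\]
Set
\[
\rho_0:=\Big(\frac{|z_0|^2+|z_1|^2}{|z|^2}\Big)^{1/2}
\quad\text{and}\quad \rho:=\rho_0\circ\pi .
\]
The same formula defines a locally Lipschitz function near $Y$ in $\PP^N$, which gives (1). Property (2) is clear.

For (3), put $\alpha:=\pi^*\omega_{\rm FS}$ and $\beta:=\alpha/(m\ell)$. Then $\omega=\beta+dd^c\psi$ for a bounded $\beta$-plurisubharmonic function $\psi$. For $\delta>0$, the function $u:=\log(\rho^2+\delta)$ is smooth, and $\gamma:=\alpha+dd^cu$ is semipositive. We pull everything back to a resolution of $Y$ and use the products of Bedford and Taylor \cite{BT82}. Set
\[
I_j:=\int du\wedge d^cu\wedge\omega^j\wedge\beta^{n-1-j}\qquad(0\le j\le n-1).
\]
Let $j\le n-2$ and $S:=\omega^j\wedge\beta^{n-2-j}$. We have $dd^c(du\wedge d^cu)=-(dd^cu)^2$. Integration by parts gives
\[
I_{j+1}-I_j=\int du\wedge d^cu\wedge dd^c\psi\wedge S=-\int\psi\,(\gamma-\alpha)^2\wedge S.
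\]
As in the Chern--Levine--Nirenberg inequality, it follows that
\[
|I_{j+1}-I_j|\le\|\psi\|_\infty\int(\gamma+\alpha)^2\wedge S=4\|\psi\|_\infty\int\alpha^2\wedge\beta^{n-2},
\]
which is independent of $\delta$.

The integrand of $I_0$ is pulled back from $\PP^n$. So $I_0\le C\int_{\PP^n}\rho_0^{-2}\,\omega_{\rm FS}^n$, with $C$ independent of $\delta$. This integral is finite, because $\rho_0$ is comparable to the distance from a submanifold of real codimension four. Thus $I_{n-1}$ stays bounded as $\delta\to0$, and (3) follows from Fatou's lemma.
\end{proof}

\subsection{Extension to a ball}
Let $(M,\omega_M)$ be a real analytic K\"ahler manifold of dimension $n$, and fix $x\in M$. Choose $R>0$ so that, for all $y\in B(x,R)$, the map $\exp_y$ is defined on the ball of radius $3R$ in $T_yM$ and embeds it in $M$.

\begin{prop}\label{p-ball}
Let $V\subset B(x,R)$ be a nonempty connected open set, and let $f\colon V\to Y_\reg$ be holomorphic with $f^*\omega=\omega_M$. Then $f$ extends to a holomorphic map $B(x,R)\to Y$.
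\end{prop}

\begin{proof}
Take $\rho$ and $Y^\circ$ from Lemma \ref{l-energy}, and put $h:=|\nabla\log\rho|^2_\omega\in L^1(Y^\circ)$. By the identity theorem, we may shrink $V$. So we assume that $f$ is injective and $f(V)\subset Y^\circ$.

For $y\in V$, let $B_y\subset T_yM$ be the open ball of radius $2R$. Let $\Omega_y\subset B_y$ be the set of vectors $w$ for which the geodesic of $Y^\circ$ with initial velocity $df(w)$ exists up to time one. This is a star-shaped open neighborhood of $0$. Define
\[
E_y\colon\Omega_y\to Y^\circ,\qquad E_y(w):=\exp_{f(y)}(df(w)).
\]
The map $E_y$ is real analytic and equals $f\circ\exp_y$ near $0$. By analyticity, $E_y\circ\exp_y^{-1}$ is holomorphic and isometric on all of $\exp_y(\Omega_y)$. Since $d\exp_y$ is bounded on $B_y$, there is a constant $C_y$ with
\begin{equation}\label{e-derivative}
|dE_y(\xi)|_\omega\le C_y|\xi|\quad\text{at every point of }\Omega_y .
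\end{equation}
By Definition \ref{d-adm}(2), there is then a constant $C'_y$ with
\begin{equation}\label{e-lipschitz}
d_{\rm FS}(E_y(w),E_y(w'))\le C'_y|w-w'|\quad\text{whenever }[w,w']\subset\Omega_y .
\end{equation}

\medskip
\noindent\emph{Claim 1}: There is a point $y\in V$ such that, for almost every real $2$-plane $P\subset T_yM$,
\begin{equation}\label{e-good}
\int_{P\cap\Omega_y}h\circ E_y\;dA<\infty .
\end{equation}

Extend $h\circ E_y$ by zero to a function $H_y$ on $T_yM$, and let $S_y\subset T_yM$ be the unit sphere. The map $df$ embeds the unit tangent bundle of $V$ into that of $Y^\circ$ and preserves the Liouville measure. The time $t$ map of the geodesic flow of $Y^\circ$ is injective and measure preserving on its domain. Hence, for each $t\in(0,2R)$,
\[
\int_V\int_{S_y}H_y(tv)\,dv\,dy\le\operatorname{vol}(S^{2n-1})\,\|h\|_{L^1(Y^\circ)} .
\]
Integrating in $t$ shows that $\int_{S_y}\int_0^{2R}H_y(tv)\,dt\,dv$ is finite for almost every $y$. The average of the integral in \eqref{e-good} over all $P$ is a constant times $\int_{S_y}\int_0^{2R}H_y(tv)\,t\,dt\,dv$. This proves the claim.

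\medskip
Fix such a point $y$, and call a plane \emph{good} if it satisfies \eqref{e-good}.

\medskip
\noindent\emph{Claim 2}: If $P$ is good, then $P\cap B_y\subset\Omega_y$.

Suppose not. Choose $w_0\in (P\cap B_y)\setminus\Omega_y$ of minimal length $r>0$, so that the open disc $\Delta\subset P$ of radius $r$ lies in $\Omega_y$. By \eqref{e-lipschitz}, $E_y(w)$ tends to a point $p\in Y$ as $w\to w_0$ in $\Delta$. If $p$ were in $Y^\circ$, the geodesic $t\mapsto E_y(tw_0)$, $0\le t<1$, would stay in a compact subset of $Y^\circ$. It would then extend past $t=1$, contrary to the choice of $w_0$. So $\rho(p)=0$.

Since $\rho$ is Lipschitz, the smooth function $a:=-\log\rho\circ E_y$ on $\Delta$ satisfies
\[
a(w)\ge-\log|w-w_0|-C_1
\]
for a constant $C_1$. Let $e\in P$ be a unit vector making an angle at most $\pi/4$ with $-w_0$. Then $w_0+te\in\Delta$ for $0<t\le r$, and $a(w_0+re)$ is bounded independently of $e$. By the Cauchy--Schwarz inequality, there is a constant $C_2$ such that, for small $s>0$,
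\[
\log\frac1s-C_2\le\int_s^r|\nabla a|(w_0+te)\,dt
\le\Big(\log\frac rs\Big)^{1/2}\Big(\int_0^r|\nabla a|^2(w_0+te)\,t\,dt\Big)^{1/2}.
\]
Letting $s\to0$, we see that the last integral is infinite for every such $e$. Thus $\int_\Delta|\nabla a|^2\,dA=\infty$. On the other hand, \eqref{e-derivative} gives $|\nabla a|^2\le C_y^2\,h\circ E_y$. This contradicts \eqref{e-good} and proves the claim.

\medskip
Almost every pair $(w,w')\in B_y\times B_y$ spans a good plane. For such a pair, the segment $[w,w']$ lies in $\Omega_y$ by Claim 2. Hence $\Omega_y$ has full measure in $B_y$. By continuity, the inequality in \eqref{e-lipschitz} holds for all $w,w'\in\Omega_y$. So $E_y$ extends to a Lipschitz map $B_y\to Y$.

The map $F:=E_y\circ\exp_y^{-1}$ is now defined on $B(y,2R)\supset B(x,R)$. In affine charts of $\PP^N$, its components are locally Lipschitz and satisfy the Cauchy--Riemann equations almost everywhere. They are therefore holomorphic. Finally, $F=f$ near $y$, and hence on $V$.
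\end{proof}

\subsection{Proof of Theorem \ref{t-cont}}

\begin{proof}[Proof of Theorem \ref{t-cont}]
Let $W\subset M$ be a connected open set. Call a holomorphic map $F\colon W\to Y$ \emph{generically isometric} if it maps some nonempty open subset of $W$ isometrically into $Y_\reg$. In that case $W\setminus F^{-1}(Y_\sing)$ is connected and dense in $W$, and $F^*\omega=\omega_M$ there by analyticity. So the property passes to smaller connected open sets, and the germs of such maps form a sheaf on $M$.

By Proposition \ref{p-ball}, each point of $M$ lies in a ball $B$ such that any germ of this sheaf, at any point of $B$, extends uniquely to $B$. The \'etale space of the sheaf is therefore a covering space of $M$. As $M$ is simply connected, $f$ extends to a generically isometric map $F\colon M\to Y$.

We show that the fibers of $F$ are discrete. Fix $x\in M$. Let $\psi$ be a bounded plurisubharmonic potential of $\omega$ near $F(x)$, and let $\chi$ be a smooth potential of $\omega_M$ near $x$. The bounded function $\psi\circ F-\chi$ is pluriharmonic away from the proper analytic subset $F^{-1}(Y_\sing)$. It therefore agrees, away from this subset, with a pluriharmonic function $\eta$ defined near $x$. The plurisubharmonic functions $\psi\circ F$ and $\chi+\eta$ agree almost everywhere, hence everywhere. Thus $\psi\circ F$ is strictly plurisubharmonic, and it cannot be constant on an analytic set of positive dimension.

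So the fibers are discrete, and $\dim F^{-1}(Y_\sing)\le\dim Y_\sing\le n-2$.
\end{proof}

When the source is also projective, the extension is algebraic. The following corollary applies to all three signs of the Einstein constant.

\begin{cor}\label{c-algebraic}
Let $(X,L_X)$ and $(Y,L_Y)$ be normal polarized varieties of the same dimension, with admissible metrics. Assume that $X_\reg$ is simply connected. Then any holomorphic isometry from a nonempty connected open subset of $X_\reg$ into $Y_\reg$ extends to a Galois quasi-\'etale morphism $X\to Y$. This morphism is a local isometry over $Y_\reg$.
\end{cor}

\begin{proof}
Theorem \ref{t-cont} gives an extension $F\colon X_\reg\to Y$. The set $X^*:=F^{-1}(Y_\reg)$ is simply connected, since its complement in $X_\reg$ is analytic of codimension at least two.

Choose $m$ so that $mL_X$ and $mL_Y$ are very ample, and give them the Hermitian metrics coming from the admissible metrics. On $X^*$, the line bundles $mL_X$ and $F^*(mL_Y)$ have the same curvature. So they are isomorphic as Hermitian holomorphic line bundles. A basis $(s_j)$ of $H^0(Y,mL_Y)$ thus pulls back to sections $t_j$ of $mL_X$ on $X^*$. These extend to $X$ by normality.

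The function $\sum_j|t_j|^2=\sum_j|s_j|^2\circ F$ has a positive lower bound on the dense set $X^*$. Since the metric on $mL_X$ is equivalent to a smooth one, the $t_j$ have no common zero on $X$. They define a morphism $\Phi\colon X\to Y$ extending $F$, with $\Phi^*(mL_Y)\simeq mL_X$. Hence $\Phi$ is finite and surjective. It is \'etale on $X^*$, so it is quasi-\'etale. By purity, $\Phi^{-1}(Y_\reg)=X^*$. Thus $X^*\to Y_\reg$ is the universal cover, and $\Phi$ is Galois.
\end{proof}

\section{Classifying isometries}\label{s-isom}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $f$ be an isometry from a nonempty open subset of $X_\reg$ onto an open subset of $Y_\reg$. Choose a small connected open set $U\subset\tX_\reg$ on which $f\circ q$ is defined. The pullback of the complex structure of $Y$ is parallel and orthogonal on $U$. By Lemma \ref{l-parallel}, it equals $J^\e$ for some $\e$. By Corollary \ref{c-algebraic}, the map $f\circ q|_U$ extends to a Galois quasi-\'etale morphism
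\[
\Phi\colon\tX^\e\to Y.
\]
Since $\tX^\e_\reg$ is simply connected, this proves (1).

For (2), let $f\colon\hX\to\widehat Y$ be an isometry. The set $O:=X_\reg\cap f^{-1}(Y_\reg)$ is open and dense. By the Myers--Steenrod theorem \cite{MS39}, $f$ is a smooth Riemannian isometry on $O$. Construct $U$, $\e$ and $\Phi$ from $f|_O$ as above, and set
\[
W:=q^{-1}(X_\reg)\cap\Phi^{-1}(Y_\reg)\subset\tX_\reg .
\]
The set $q^{-1}(X_\reg)$ is connected, and $W$ is the complement in it of a proper $J^\e$-analytic subset. So $W$ is connected, open and dense.

\medskip
\noindent\emph{Claim}: $f\circ q=\Phi$ on $W$.

Let $W_0\subset W$ be the set of points near which the two maps agree. It is open and nonempty. If $w\in W$ lies in the closure of $W_0$, then $f(q(w))=\Phi(w)\in Y_\reg$ by continuity, so $q(w)\in O$. Both maps are then local isometries on a connected neighborhood of $w$. They agree on a nonempty open part of this neighborhood, hence on all of it. Thus $W_0$ is closed in $W$, and the claim follows.

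\medskip
Let $g\in G$. By the claim, $\Phi\circ g=\Phi$ on the dense open set $W\cap g^{-1}(W)$. There $\Phi$ is locally biholomorphic for $J^\e$, so $g$ preserves $J^\e$. Hence $\e$ is $G$-invariant, and $\Phi$ descends to a finite morphism $\phi\colon X^\e\to Y$.

Identify $X^\e_\reg$ with $X_\reg$ by Proposition \ref{p-conj}. Then $\phi=f$ on $q(W)$, and by continuity on $X_\reg$. Since $f$ is injective, $\phi$ is birational. Since $Y$ is normal, $\phi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-finite}]
A one-dimensional factor in \eqref{e-product} is a round sphere. Suppose that $\e$ and $\e'$ are $G$-invariant and agree on all factors of dimension at least two. Let $a$ act by the antipodal map on the factors where they differ, and by the identity on the others. Then $a\colon\tX^\e\to\tX^{\e'}$ is an isomorphism. Antipodal maps commute with all isometries between round spheres, so $a$ commutes with $G$ by Lemma \ref{l-permute}. Hence $X^\e\simeq X^{\e'}$.

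At most $\lfloor n/2\rfloor$ factors have dimension at least two. Together with Theorem \ref{t-main}(2), this gives the bound in (1). Smooth cubic surfaces are K\"ahler--Einstein \cite{Tia90}, and the bound is attained by a product of $\lfloor n/2\rfloor$ of them, times $\PP^1$ if $n$ is odd. It suffices to choose the surfaces so that they and their conjugates are pairwise non-isomorphic.

If $n\le3$, at most one factor has dimension at least two. On that factor any $\e$ agrees with one of the two constant sign vectors. This proves (2).

In (3), Theorem \ref{t-main}(1) gives $Y\simeq\tX^\e/G'$, where $|G'|\le(-K_{\tX})^n/V$. The linear algebraic group $\Aut(\tX^\e)$ has only finitely many conjugacy classes of subgroups of a given finite order. So there are finitely many possibilities for $Y$.
\end{proof}

\section{Isometric varieties with different complex structures}\label{s-ex}

\subsection{Double covers}
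For $a\ge2$ and a smooth hypersurface $B\subset\PP^a$ of degree $2a$, let $S(B)$ be the double cover of $\PP^a$ branched along $B$. It is a K\"ahler--Einstein Fano manifold \cite{AGP06}. The cover is the anticanonical map, so $\Aut S(B)$ is finite. The K\"ahler--Einstein metric is therefore unique. In particular, the covering involution is an isometry, and so is the conjugation map $S(B)\to S(\overline B)$.

We can choose $B$ so that it is not projectively equivalent to $\overline B$. Indeed, the moduli space of these hypersurfaces has positive dimension and is defined over $\Q$. A nonconstant rational function on it, defined over $\Q$, takes a non-real value at some point.

Fix $n\ge4$ and write $n=a_1+a_2$ with $a_i\ge2$. Choose hypersurfaces $B_i=\{f_i=0\}\subset\PP^{a_i}$ in this way, and set
\[
X(B_1,B_2):=\big(S(B_1)\times S(B_2)\big)/\mu_2,
\]
where $\mu_2$ acts by the two covering involutions at once. The fixed locus has codimension two, so this is a K\"ahler--Einstein $\Q$-Fano variety. Its automorphisms lift to the universal quasi-\'etale cover $S(B_1)\times S(B_2)$, so there are finitely many of them.

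The variety $X(B_1,B_2)$ is the fiber at $t=0$ of the family of double covers
\begin{equation}\label{e-family}
X_t=\{y^2=f_1f_2+tg\}\longrightarrow\PP^{a_1}\times\PP^{a_2},
\end{equation}
where $g$ is general of bidegree $(2a_1,2a_2)$. This family is Gorenstein, and $X_t$ is smooth for small $t\neq0$. By fact (c) of Section \ref{ss-moduli}, we have $[X_t]\to[X(B_1,B_2)]$ in $M_n$.

\begin{lem}\label{l-example}
With the above notation, the following hold.
\begin{enumerate}[(1)]
\item $X(B_1,\overline{B}_2)$ is isometric to $X(B_1,B_2)$, but it is not isomorphic to $X(B_1,B_2)$ or to its conjugate.
\item For small $t$, including $t=0$, the variety $X_t$ is not a nontrivial product.
\end{enumerate}
\end{lem}

\begin{proof}
The isometry in (1) is induced by conjugating the second factor. The anticanonical map of $X(B_1,B_2)$ is the double cover \eqref{e-family} followed by the Segre embedding. So the variety determines the branch divisor, and hence the unordered pair of projective equivalence classes $\{[B_1],[B_2]\}$. The pair $\{[B_1],[\overline B_2]\}$ differs from $\{[B_1],[B_2]\}$ because $[B_2]\ne[\overline B_2]$. It differs from $\{[\overline B_1],[\overline B_2]\}$ because $[B_1]\ne[\overline B_1]$.

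For (2), note that $X_t$ has Picard number two. For $t\ne0$ this is the Lefschetz theorem for cyclic covers. For $t=0$ it follows by taking the $\mu_2$-invariants in $H^2(S(B_1)\times S(B_2),\Q)$. The two boundary rays of the nef cone define the maps $X_t\to\PP^{a_i}$, which have connected fibers. If $X_t$ were a product, these maps would be its two projections. Then \eqref{e-family} would have degree one, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-moduli}]
The description of the fibers follows from Theorem \ref{t-main}(2), Proposition \ref{p-conj} and Corollary \ref{c-finite}(1).

If $n\le3$, Corollary \ref{c-finite}(2) shows that $D$ induces a continuous bijection from the quotient of $M_n$ by conjugation to $M_n^{\rm GH}$. The source is compact and the target is Hausdorff, so this is a homeomorphism.

Let $n\ge4$, and put $x=[X(B_1,B_2)]$ and $x'=[X(B_1,\overline B_2)]$. Both points are limits of smooth double covers of $\PP^{a_1}\times\PP^{a_2}$ with branch divisor of bidegree $(2a_1,2a_2)$. By Lemma \ref{l-example}, they have the properties stated in (2).

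It remains to show that $D$ is not open. Choose open neighborhoods $N$ of $x$ and $N'$ of $x'$ such that $N$ meets neither $N'$ nor its conjugate. In the family \eqref{e-family}, we have $D[X_t]\to D(x)=D(x')$. If $D(N')$ were open, then for small $t\ne0$ the manifold $X_t$ would be isometric to some $Y$ with $[Y]\in N'$. Now $X_t$ is simply connected and is not a product. So Theorem \ref{t-main}(2) gives $Y\simeq X_t$ or $Y\simeq\overline{X}_t$. This is impossible, since $[X_t]\in N$.
\end{proof}

\subsection{Triple covers}

\begin{proof}[Proof of Proposition \ref{p-nonsmoothable}]
Let $f=x_0^3+x_1^3+x_2^3$, and let $S=\{y^3=f\}\subset\PP^3$ be the Fermat cubic surface. It has a unique K\"ahler--Einstein metric \cite{Tia90,BM87}. Let $\sigma$ multiply $y$ by a primitive cube root of unity, and let $\kappa$ be complex conjugation on $S$. Both are isometries, and $\kappa\sigma\kappa=\sigma^{-1}$. Set
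\[
X^+:=(S\times S)/\langle(\sigma,\sigma^{-1})\rangle
\quad\text{and}\quad
X^-:=(S\times S)/\langle(\sigma,\sigma)\rangle .
\]
Both actions are free in codimension one. So $X^+$ and $X^-$ are K\"ahler--Einstein $\Q$-Fano varieties with finite automorphism groups. The map $\mathrm{id}\times\kappa$ induces an isometry between them.

The variety $X^+$ is the cyclic triple cover $\{z^3=f(x)f(x')\}$ of $\PP^2\times\PP^2$. It is Gorenstein, and it is smoothed by moving the branch divisor. Hence $[X^+]\in M_4$ by fact (c) of Section \ref{ss-moduli}.

The variety $X^-$ has transverse singularities of type $\frac13(1,1)$ along a surface, so it is not canonical. Cutting a $\Q$-Gorenstein smoothing of $X^-$ by two general hyperplanes would give a $\Q$-Gorenstein smoothing of $\frac13(1,1)$. But a quotient surface singularity with such a smoothing is either Du Val or of type $\frac1{dm^2}(1,dma-1)$ \cite[Proposition 3.10]{KSB88}, and $\frac13(1,1)$ is neither.
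\end{proof}

\end{document}
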